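\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sy}{\mathbb S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of the Batchelor--Green formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the second-order expansion of the effective
viscosity of a random suspension of rigid spheres at small volume fraction
$\phi$. G\'erard-Varet obtained an error $O(\phi^{5/2})$ under decorrelation
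assumptions on the correlation functions of orders two to five. We need only
decay of the pair correlation and bounds on the two- and three-point
densities, and our error is $O(\phi^3|\log\phi|^4)$. The proof consists of
an energy identity, an exact form of Lorentz's cavity argument, and a count
of triples of particles. We also show that G\'erard-Varet's statement omits
a mean-field term $\frac52\phi^2$. His coefficient is the correct one for the
energy of a large spherical cloud of particles, and we prove that expansion
as well.
\end{abstract}

\section{The result}

\subsection{Setting and statement}

Let $B(x)$ be the unit ball centred at $x\in\R^3$, let $B_R$ be the ball of
radius $R$ centred at $0$, and put $B=B_1$. Let $(x_i)$ be a stationary
ergodic point process of intensity $\lambda>0$. The particles occupy
$\cB=\bigcup_iB(x_i)$ and have volume fraction $\phi=\lambda|B|$. The
$k$-point densities $\rho_k$ are defined by
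$\E\sum F(x_{i_1},\dots,x_{i_k})=\int F\rho_k$, where the sum is over
distinct indices. We write $\rho_2(x,y)=\lambda^2g(y-x)$. We assume that, for
some $R_0>2$, $1<q<\infty$ and $A<\infty$,
\begin{align}
&|x_i-x_j|\ge R_0\quad\text{for all $i\ne j$, almost surely},\tag{A1}\label{A1}\\
&\|g-1\|_{L^q(\R^3)}\le A,\tag{A2}\label{A2}\\
&\rho_2\le A\lambda^2,\qquad\rho_3\le A\lambda^3.\tag{A3}\label{A3}
\end{align}
All constants, including those in $\lesssim$ and $O(\cdot)$, depend only on
$R_0,q,A$.

Let $\Sy$ be the space of symmetric trace-free $3\times3$ matrices, $Du$ the
symmetric gradient, and $\sigma(u,p)=2Du-pI$. Given $S\in\Sy$ and a union $U$
of separated unit balls, consider the problem
\begin{equation}\label{stokes}
\begin{gathered}
\dv\Phi=0,\qquad\dv\sigma(\Phi,p)=0\ \text{ outside }U,\qquad
D\Phi=-S\ \text{ in }U,\\
\text{$\sigma(\Phi,p)$ exerts no force and no torque on any ball of $U$.}
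\end{gathered}
\end{equation}
For finitely many balls it has a unique solution in
$\dot H^1=\{u\in L^6:\nabla u\in L^2\}$. We denote this solution by $\Phi_x$
for $U=B(x)$, by $\Phi_{x,y}$ for $U=B(x)\cup B(y)$, and by $\Phi^R$ when $U$
is the union of the particles contained in $B_R$. For $U=\cB$, Duerinckx and
Gloria \cite[Proposition 2.1]{DG1} construct the corrector $\Phi_S$, a
solution whose gradient is stationary, square integrable and of mean zero.
The \emph{effective viscosity} is the symmetric map $\mu_h$ on $\Sy$ given by
\[
\mu_hS:S=\E|D\Phi_S+S|^2=|S|^2+\E|D\Phi_S|^2 .
\]
Finally, let $\Psi_{x,y}=\Phi_{x,y}-\Phi_x-\Phi_y$, let $p_{x,y}$ be its
pressure, and put
\[
\cI(x,y)=\int_{\partial B(x)}
\big(\sigma(\Psi_{x,y},p_{x,y})n-2\Psi_{x,y}\big)\cdot Sn ,
\]
where $n$ is the outer normal of $B(x)$ and the stress is taken from the
fluid side.

\begin{theorem}\label{main}
Assume \eqref{A1}--\eqref{A3}.
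\begin{enumerate}
\item[(a)] The limit
\begin{equation}\label{mu2}
\phi^2\mu_2S:S:=\lim_{R\to\infty}\frac1{2|B_R|}\iint_{B_R\times B_R}
\cI(x,y)\,\rho_2(x,y)\,dx\,dy
\end{equation}
exists and defines a symmetric map $\mu_2$ on $\Sy$ with $|\mu_2|\le C$.
\item[(b)] The effective viscosity satisfies
\[
\Big|\mu_h-\Id-\tfrac52\phi\,\Id-\phi^2\big(\tfrac52\Id+\mu_2\big)\Big|
\le C\phi^3|\log\phi|^4 .
\]
\item[(c)] The energy of a spherical cloud satisfies
\[
\limsup_{R\to\infty}\Big|\frac1{|B_R|}\,\E\int_{\R^3}|D\Phi^R|^2
-\tfrac52\phi|S|^2-\phi^2\mu_2S:S\Big|\le C\phi^3|\log\phi|^4|S|^2 .
\]
\end{enumerate}
\end{theorem}

\subsection{Previous results}

Batchelor and Green \cite{BG} derived the $\phi^2$ term formally. It was
justified in \cite{GVH,GVM} for particles at mutual distance at least
$c\phi^{-1/3}$. Under the hard-core condition \eqref{A1}, I know of two
treatments.

G\'erard-Varet \cite[Proposition 2.2 and Theorem 2.3]{GV} obtains (a) and a
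second-order expansion with error $O(\phi^{5/2})$. His hypotheses (H1)--(H5)
consist of \eqref{A1} and factorization conditions on $\rho_2,\dots,\rho_5$,
with remainders bounded by a function in $L^q\cap L^\infty$. Already
(H1)--(H3) imply \eqref{A1}--\eqref{A3}, and \eqref{mu2} is his
coefficient.\footnote{Numbering refers to the arXiv version. In (H2)--(H5) we
read $g_k=\rho_k/\lambda^k$. The paper writes $\phi^k$ for $\lambda^k$, but
only the latter is compatible with ergodicity and $g_2\to1$. The term
$-2\Psi_{x,y}$ in $\cI$ is missing from one displayed definition in
\cite{GV}. It is present in the first definition of the functional and in the
proofs.} The proof uses far-field expansions of the two-sphere flow, the
method of reflections, $L^p$ Calder\'on--Zygmund theory, and a decomposition
of $\rho_5$.

Duerinckx and Gloria \cite{DG2} (see also \cite[Theorems 3 and 4]{DG3})
expand $\mu_h$ to all orders for processes that are $\alpha$-mixing at an
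algebraic rate. At second order their error is $O(\phi^3|\log\phi|^2)$ if
$\rho_k\lesssim\lambda^k$ for $k\le5$. They use periodization, a hierarchy of
energy estimates and quantitative homogenization. They also develop a
diagrammatic renormalization of the expansion.

\subsection{What is new}

The main contribution is the proof, which uses none of the tools just listed.
It also needs no mixing, no decay assumption on $\rho_3$, and no assumption
on $\rho_k$ for $k\ge4$. The error is smaller than that of \cite{GV}. It is
two logarithms larger than the error that \cite{DG2} obtains under mixing.

The second contribution is a correction. \emph{As printed, Theorem 2.3 of
\cite{GV} lacks the term $\frac52\phi^2\Id$ in (b), and it is false without
that term.} The argument in \cite{GV} has two parts. Proposition 2.1 there,
whose proof is only sketched, identifies $\mu_hS:S-|S|^2$ with the limit of
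the cloud energy in (c). The body of the paper then expands the cloud energy.
That expansion holds, and (c) is a stronger form of it. The identification,
however, is off by $\frac52\phi^2|S|^2$ at leading order. We therefore prove
both the corrected statement about $\mu_h$ and the statement with the printed
coefficient. Section~\ref{sec:cloud} gives independent checks of the extra
term.

\paragraph{Method and credit.}
We insert the usual one- and two-sphere ansatz \cite{BG,GV}, written as a
polarization field, into an energy identity of Hashin--Shtrikman type
\cite{HS}. Following Lorentz \cite{Lo}, we split the strain felt by a particle
into three parts: that of its neighbours within a distance $L$, a mean field,
and a fluctuation. The neighbours are handled by absolute values, which costs
powers of $\log L$. We then take $L$ to be a power of $1/\phi$, a device used
in \cite{DG2} for the size of the periodic box.

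Two observations make the proof short. First, we cut off the \emph{free}
Stokes projection, not the many-particle problem. The cut-off error is then
just a covariance of the explicit trial field (Lemma~\ref{cavity}). Second,
the hard core bounds the near-field residual deterministically by
$C\log^2L$. Its second moment is thus controlled by its first moment, and no
more than three particles ever appear together.

Besides the definition of the corrector, we use Korn's inequality,
Bogovski\u\i's solution of the divergence equation
\cite[Theorem III.3.1]{Ga}, interior regularity for $\Delta^2$ and, for (c)
only, the mean ergodic theorem. From now on $|S|=1$.

\section{Three lemmas}

\subsection{The energy identity}

We use two settings. Each has a Hilbert space $\cH$ of $\Sy$-valued fields, a
closed subspace $\cE$ of strains, a set $U$, and a solution $e_*$.
\begin{itemize}
\item \emph{Stationary setting.} $\cH$ consists of the square integrable
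stationary random fields, with $\ip fh=\E[f:h]$. The space $\cE$ is the
closure of the fields $Dv$, where $v$ is stationary, $\dv v=0$ and
$\E(|v|^2+|\nabla v|^2)<\infty$. The orthogonal projection onto $\cE$ is
denoted by $P$. It annihilates constants and commutes with translations. We
take $U=\cB$ and $e_*=-D\Phi_S$.
\item \emph{Finite setting.} $\cH=L^2(\R^3;\Sy)$ and
$\cE=\{Dv:v\in\dot H^1,\ \dv v=0\}$. The orthogonal projection onto $\cE$ is
denoted by $\Gamma$. The set $U$ is a finite union of unit balls obeying
\eqref{A1}, and $e_*=-D\Phi$, where $\Phi$ solves \eqref{stokes}.
\end{itemize}
In both settings the weak form of \eqref{stokes} reads
\begin{equation}\label{weak}
e_*\in\cE,\qquad e_*=S\ \text{ on }U,\qquad
e_*\perp\cE_0:=\{e\in\cE:\ e=0\text{ on }U\}.
\end{equation}
In the stationary setting this is how the corrector is constructed. See
\cite[proof of Proposition 2.1, Steps 1 and 2]{DG1}, and note that
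$\E[\nabla u:\nabla v]=2\E[Du:Dv]$ for stationary divergence-free $u,v$.

We need a standard extension. Let $v\in H^1(B)$ be divergence free. Subtract
its $L^2$ projection onto rigid motions, so that
$\|v\|_{H^1(B)}\lesssim\|Dv\|_{L^2(B)}$ by Korn's inequality. Extend it to
$H^1_0(B_{R_0/2})$. Since $\int_{\partial B}v\cdot n=0$, Bogovski\u\i's
operator removes the divergence in the annulus $B_{R_0/2}\setminus B$. The
result is a bounded linear function of $Dv|_B$. By \eqref{A1}, such
extensions from different balls do not overlap. Summing them gives, in both
settings:
\begin{equation}\label{ext}
\begin{gathered}
\text{if, on each ball of $U$, $f\in\cH$ is the strain of a divergence-free
$H^1$ field,}\\
\text{then there is $\tilde f\in\cE$ with $\tilde f=f$ on $U$ and
$\|\tilde f\|\lesssim\|\one_Uf\|$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{energy}
Let $\tau\in\cH$ vanish outside $U$, and let $r=\one_U(P\tau-S)$. Then
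\[
0\le\|e_*\|^2-\ip\tau S+\ip\tau r\le C\|r\|^2 .
\]
The same holds in the finite setting, with $\Gamma$ in place of $P$.
\end{lemma}

\begin{proof}
Put $e=P\tau-e_*\in\cE$. We have $\|P\tau\|^2=\ip\tau{S+r}$ and
$\ip{P\tau}{e_*}=\ip\tau S$, so the middle expression equals $\|e\|^2$. Both
$P\tau$ and $e_*$ are orthogonal to $\cE_0$, and $e-\tilde e\in\cE_0$. Hence
$\|e\|^2=\ip e{\tilde e}\lesssim\|e\|\,\|\one_Ue\|=\|e\|\,\|r\|$.
\end{proof}

\subsection{The cavity splitting}

For an $\Sy$-valued distribution $h$, put
\[
u[h]=2(\nabla\dv-\Delta)\dv h,\qquad p[h]=2\Delta\dv\dv h,\qquad
\cA h=Du[h].
\]
Thus $\cA$ is a homogeneous fourth-order operator with constant coefficients.
Direct differentiation gives
\begin{equation}\label{pot}
\dv u[h]=0,\qquad\dv\big(\sigma(u[h],p[h])+2\Delta^2h\big)=0 .
\end{equation}
Let $b(x)=|x|/(8\pi)$, so that $\Delta^2b=-\delta$. If $f\in L^2(\R^3;\Sy)$
has compact support, then $u[b*f]\in\dot H^1$ and $p[b*f]\in L^2$. So
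\eqref{pot} shows that $\Gamma f=\cA(b*f)$. Away from the origin, the kernel
of $\Gamma$ is therefore smooth and homogeneous of degree $-3$. In particular,
\begin{equation}\label{decay}
\|\Gamma f\|_{L^2(B(x))}\lesssim|x-y|^{-3}\|f\|_{L^2}
\quad\text{if $f$ vanishes outside $B(y)$ and $|x-y|\ge R_0$.}
\end{equation}
The only explicit computation we need is Eshelby's identity \cite{Es}:
\begin{equation}\label{esh}
\Gamma(c\,\one_{B_R})=\tfrac25\,c\quad\text{in $B_R$, for all $c\in\Sy$ and
$R>0$.}
\end{equation}
Indeed, $b*\one_{B_R}$ is radial and its bilaplacian is $-1$ in $B_R$. So it
equals $-|x|^4/120$ there, up to a quadratic polynomial. For
$h=-c|x|^4/120$ we have $\dv h=-|x|^2cx/30$. Since $\Delta(|x|^2cx)=10\,cx$
and $\nabla\dv(|x|^2cx)=4\,cx$, we get $u[h]=\frac25cx$.

Let $\Gamma^L$ be convolution with the distributional kernel of $\Gamma$, set
to zero outside $B_L$. It has finite range, so it acts on stationary fields.
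Evaluating \eqref{esh} at the centre of $B_L$ gives $\Gamma^Lc=\frac25c$ for
constant $c\in\Sy$.

\begin{lemma}\label{cavity}
For every $L>0$ we have, on stationary fields,
\[
P=\Gamma^L+K+MPM ,
\]
where $K$ and $M$ are convolutions with kernels bounded by
$CL^{-3}\one_{B_L}$, and $M$ is self-adjoint.
\end{lemma}

\begin{proof}
Fix a radial $\chi\in C_c^\infty(B_{1/2})$ equal to $1$ near $0$, and let
$b_L=\chi(\cdot/L)\,b$. By scaling, $\Delta^2b_L=-\delta+\eta_L$, where
$\eta_L=L^{-3}\eta(\cdot/L)$ for a fixed radial
$\eta\in C_c^\infty(B_{1/2})$. Put
\[
Mf=\eta_L*f,\qquad Gf=\cA(b_L*f).
\]
For $f\in\cH$, the fields $h=b_L*f$ and $\Delta^2h=-(1-M)f$ are stationary
and square integrable. By interior regularity, so are the derivatives of $h$
up to order four. Hence $Gf=Du[h]\in\cE$. By \eqref{pot}, the stationary field
$2Gf-p[h]I-2(1-M)f$ is divergence free. It is therefore orthogonal to
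$\nabla v$ for every $v$ in the definition of $\cE$. This means that
\begin{equation}\label{G}
G=P(1-M).
\end{equation}
Since $P$ commutes with $M$, it follows that $P=G+GM+MPM$.

Set $K=(G-\Gamma^L)+GM$. By scaling, both summands have kernels of the form
$L^{-3}k(\cdot/L)$, with $k$ independent of $L$ and zero outside $B_1$. For
$G-\Gamma^L$, the function $k$ is bounded because the two kernels agree near
the origin. For $GM$, it is bounded because $\eta$ is smooth.
\end{proof}

\subsection{One and two spheres}

This subsection uses the finite setting. Put $s_x=\frac52S\one_{B(x)}$. By
\eqref{esh},
\begin{equation}\label{onesphere}
\Gamma s_x=S\quad\text{on }B(x).
\end{equation}

\begin{lemma}\label{pair}
For $|x-y|\ge R_0$ there are fields $t_{xy}$, vanishing outside $B(x)$, linear
in $S$, translation covariant and measurable in $(x,y)$, such that
\begin{equation}\label{twospheres}
\Gamma(s_y+t_{xy}+t_{yx})=0\ \text{ on }B(x),\qquad
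\|t_{xy}\|_{L^2}\lesssim|x-y|^{-3}.
\end{equation}
Moreover, Theorem~\ref{main}(a) holds, and $J(y-x):=\int t_{xy}:S$ satisfies
\begin{equation}\label{tail}
\lambda^2\int_{R_0\le|z|\le L}Jg=\phi^2\mu_2S:S+O(\phi^2L^{-3/q})
\qquad\text{for all }L\ge R_0 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Construction.} Let $U=B(x)\cup B(y)$. Let $X$ be the space of fields
that vanish outside $U$ and are, on each of the two balls, the strain of a
divergence-free $H^1$ field. It is closed by Korn's inequality. For $f\in X$,
\eqref{ext} gives
\[
\|f\|^2=\ip f{\tilde f}=\ip{\Gamma f}{\tilde f}\lesssim\|\Gamma f\|\,\|f\| .
\]
Thus $\ip f{\Gamma f}=\|\Gamma f\|^2\gtrsim\|f\|^2$, and
$\one_U\Gamma:X\to X$ has a uniformly bounded inverse. Apply this inverse to
$-\one_{B(x)}\Gamma s_y-\one_{B(y)}\Gamma s_x\in X$. Let $t_{xy}$ and
$t_{yx}$ be the restrictions of the result to $B(x)$ and $B(y)$. With
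\eqref{decay}, this gives \eqref{twospheres}. Once each ball is translated to
the origin, the operator and the data depend only on $y-x$, and do so
continuously. This gives covariance and measurability.

\emph{The identity $\cI(x,y)=2J(y-x)$.} Given $f\in X$, let
$(u,p)=-(u[b*f],p[b*f])$. Then $Du=-\Gamma f$, and the symmetric field
$\sigma(u,p)+2f$ is divergence free in $\R^3$. So $u$ solves the Stokes
equations outside the support of $f$, and exerts no force or torque on either
ball. By \eqref{onesphere} and \eqref{twospheres}, the choice $f=s_x$ gives
$u=\Phi_x$, and $f=s_x+s_y+t_{xy}+t_{yx}$ gives $u=\Phi_{x,y}$. Hence
$f=t_{xy}+t_{yx}$ gives $u=\Psi_{x,y}$. For this $f$, the divergence theorem
yields
\[
\cI(x,y)=\int_{B(x)}\big(\sigma(u,p)+2f-2Du\big):S=2J(y-x).
\]

\emph{Convergence.} Let $J_0(z)=-\ip{s_0}{\Gamma s_z}$. Test the equation in
\eqref{twospheres} with $s_x$, and use \eqref{onesphere} and \eqref{decay}.
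For $|z|\ge R_0$ this gives
\[
J(z)-J_0(z)=-\ip{s_0}{\Gamma t_{z0}}=O(|z|^{-6}),\qquad J_0(z)=O(|z|^{-3}).
\]
For $2<a<a'$, the field
\[
\int_{a<|z|<a'}\Gamma s_z\,dz
=\tfrac52\,\one_B*\Gamma\big(S\one_{B_{a'}}-S\one_{B_a}\big)
\]
vanishes on $B$ by \eqref{esh}. So $J_0$ has integral zero over every such
annulus. Consequently, for every bounded radial $\theta$ with compact support,
\[
\int_{|z|\ge R_0}Jg\,\theta=\int_{|z|\ge R_0}\kappa\,\theta,
\qquad\text{where }\kappa=(J-J_0)g+J_0(g-1).
\]
By \eqref{A2}, \eqref{A3} and H\"older's inequality,
$\int_{|z|\ge L}|\kappa|\lesssim L^{-3/q}$ for $L\ge R_0$. The expression
under the limit in \eqref{mu2} equals $\lambda^2\int Jg\,\theta$ with
$\theta(z)=|B_R\cap(B_R+z)|/|B_R|$. By dominated convergence it tends to
$\lambda^2\int_{|z|\ge R_0}\kappa$, which is a quadratic form in $S$ of size
$O(\phi^2)$. This proves (a). Taking $\theta=\one_{B_L}$ gives \eqref{tail}.
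\end{proof}

\section{Proof of Theorem \ref{main}(b)}\label{sec:proof}

We work in the stationary setting. Choose
\[
L=R_0\,\phi^{-2q},\qquad\Lambda=\log L .
\]
Then $L^{-1}\le\phi^2$ and $L^{-3/q}\le\phi$. Since $\phi\le(2/R_0)^3<1$, we
also have $1\lesssim\Lambda\lesssim|\log\phi|$.

Write $|f|_i=\|f\|_{L^2(B(x_i))}$. Let
$\Av(a_i)=\E\sum_{x_i\in[0,1]^3}a_i$ denote the expected sum per unit volume.
For a stationary field $f$ vanishing outside $\cB$, we have
$\E f=\Av\big(\int_{B(x_i)}f\big)$.

\paragraph{Step 1: counting.}
Write $i\sim j$ if $0<|x_i-x_j|\le L$, and put $w_{ij}=|x_i-x_j|^{-3}$. Define
\[
W_i=\sum_{j\sim i}w_{ij},\qquad
T_i=\sum_{j\sim i}\ \sum_{k\sim j,\ k\ne i}w_{ij}w_{jk},\qquad
N_i=L^{-3}\,\#\{k:|x_k-x_i|\le3L\}.
\]
We have $\int_{1\le|z|\le2L}|z|^{-3}dz\lesssim\Lambda$. Hence \eqref{A1} gives
the almost sure bounds
\begin{equation}\label{sure}
W_i\lesssim\Lambda,\qquad T_i\lesssim\Lambda^2,
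\end{equation}
and \eqref{A3} gives
\begin{equation}\label{mean}
\Av(W_i)\lesssim\phi^2\Lambda,\qquad
\Av(T_i)\lesssim\phi^3\Lambda^2,\qquad
\Av(W_iN_i)\lesssim\phi^2\Lambda L^{-3}+\phi^3\Lambda\lesssim\phi^3\Lambda .
\end{equation}
For the second bound, note that $i,j,k$ are distinct in $T_i$. In the third,
the two terms come from $k\in\{i,j\}$ and $k\notin\{i,j\}$ respectively.

\paragraph{Step 2: the trial field.}
Abbreviate $s_i=s_{x_i}$ and $t_{ij}=t_{x_ix_j}$, and put
\[
\tau_i=s_i+\sum_{j\sim i}t_{ij},\qquad
\tau=\sum_i\tau_i=s+t,\qquad\text{where } s=\tfrac52S\one_\cB .
\]
Then $|t|_i\lesssim W_i$ and $|\tau|_i\lesssim\Lambda$. Let $\bar\tau=\E\tau$
and $\tau'=\tau-\bar\tau$. We have
$\ip tS=\lambda^2\int_{R_0\le|z|\le L}Jg$. So \eqref{mean} and \eqref{tail}
give
\begin{equation}\label{taubar}
\bar\tau=\tfrac52\phi S+O(\phi^2\Lambda),\qquad
\ip\tau S=\tfrac52\phi+\phi^2\mu_2S:S+O(\phi^3).
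\end{equation}
Apply Lemma~\ref{cavity} to $\tau'$, and use $P\tau=P\tau'$ and
$\Gamma^L\bar\tau=\frac25\bar\tau$. The residual becomes
\begin{equation}\label{res}
r=\one_\cB(P\tau-S)=-\tfrac25\bar\tau\,\one_\cB+\varrho,\qquad
\varrho=d+\one_\cB\,d',
\end{equation}
where
\[
d=\one_\cB(\Gamma^L\tau-S),\qquad d'=(K+MPM)\tau' .
\]
In Steps 3 and 4 we prove that
\begin{equation}\label{key}
\|\varrho\|^2+|\ip\tau\varrho|\lesssim\phi^3\Lambda^4 .
\end{equation}

\paragraph{Step 3: the near field $d$.}
On $B(x_i)$, the field $\Gamma^L\tau_j$ equals $\Gamma\tau_j$ if
$|x_i-x_j|\le L-2$, and vanishes if $|x_i-x_j|\ge L+2$. By \eqref{A1} there
are $O(L^2)$ other indices $j$. For each of them, both $\Gamma^L\tau_j$ and
$\Gamma\tau_j$ are $O(L^{-3}\Lambda)$ on $B(x_i)$. So, up to an error
$O(\Lambda/L)$, the field $\Gamma^L\tau$ on $B(x_i)$ equals
\[
\Gamma\tau_i+\sum_{j\sim i}\Gamma\tau_j
=\Gamma s_i+\sum_{j\sim i}\Gamma(s_j+t_{ij}+t_{ji})
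+\sum_{j\sim i}\ \sum_{k\sim j,\ k\ne i}\Gamma t_{jk}.
\]
The first term on the right is $S$, by \eqref{onesphere}. The second is zero,
by \eqref{twospheres}. The third has norm $O(T_i)$ in $L^2(B(x_i))$, by
\eqref{decay} and \eqref{twospheres}. Thus $|d|_i\lesssim T_i+\Lambda/L$. In
particular $|d|_i+|\tau|_i\lesssim\Lambda^2$ by \eqref{sure}, and
\eqref{mean} gives
\[
\|d\|^2+|\ip\tau d|\lesssim\Lambda^2\Av(|d|_i)
\lesssim\Lambda^2\big(\phi^3\Lambda^2+\phi\Lambda/L\big)
\lesssim\phi^3\Lambda^4 .
\]

\paragraph{Step 4: the far field $d'$.}
For stationary fields $f,h$, put
\[
V(f,h)=L^{-3}\int_{B_{2L}}\big|\Cov\big(f(0),h(z)\big)\big|\,dz .
\]
This quantity is symmetric, and subadditive in each argument. Hence
$V(\tau,\tau)\le V(s,s)+V(t,s)+V(t,\tau)$.

The covariance function of $\one_\cB$ is $\lambda\beta+\lambda^2\beta*(g-1)$,
where $\beta=\one_B*\one_B$. So \eqref{A2} and H\"older's inequality give
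\[
V(s,s)\lesssim\phi L^{-3}+\phi^2L^{-3/q}\lesssim\phi^3 .
\]
The other two terms need no cancellation. For $f\in\{s,\tau\}$ we have
$|f|_k\lesssim\Lambda$ for all $k$, and therefore
\[
V(t,f)\lesssim\E\Big[|t(0)|\,L^{-3}\!\int_{B_{2L}}|f|\Big]+\E|t|\,\E|f|
\lesssim\Lambda\Av(W_iN_i)+\phi\Lambda\Av(W_i)\lesssim\phi^3\Lambda^2 .
\]
Thus $V(\tau,\tau)\lesssim\phi^3\Lambda^2$.

Each of $H=K$, $K^*K$, $M^2$ is a convolution with kernel bounded by
$CL^{-3}\one_{B_{2L}}$. So it satisfies
$|\ip{\tau'}{H\tau'}|\lesssim V(\tau,\tau)$. Also $\E d'=0$, so that
$\ip\tau{\one_\cB d'}=\ip{\tau'}{d'}$. Since $\|P\|\le1$ and
$\|M\|\lesssim1$, we obtain
\[
\|d'\|^2+|\ip\tau{\one_\cB d'}|
\lesssim\|K\tau'\|^2+|\ip{\tau'}{K\tau'}|+\|M\tau'\|^2
\lesssim\phi^3\Lambda^2 .
\]
Together with Step 3, this proves \eqref{key}.

\paragraph{Step 5: conclusion.}
We have $\|\bar\tau\one_\cB\|^2=\phi|\bar\tau|^2\lesssim\phi^3$ and
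$\ip\tau{\bar\tau\one_\cB}=|\bar\tau|^2$. Insert \eqref{res} and \eqref{key}
into Lemma~\ref{energy}, and then use \eqref{taubar}:
\begin{align*}
\mu_hS:S-1=\|e_*\|^2&=\ip\tau S+\tfrac25|\bar\tau|^2+O(\phi^3\Lambda^4)\\
&=\tfrac52\phi+\phi^2\mu_2S:S+\tfrac52\phi^2+O(\phi^3\Lambda^4).
\end{align*}
This holds uniformly over $|S|=1$, and the maps involved are symmetric. This
proves (b).\qed

\section{The spherical cloud and the term $\frac52\phi^2$}\label{sec:cloud}

This section is not needed for (a) or (b).

\begin{proof}[Proof of Theorem \ref{main}(c)]
We keep the fields $\tau,\tau',\varrho$ of Section~\ref{sec:proof}, and write
$[f]_R^2=|B_R|^{-1}\,\E\int_{\R^3}|f|^2$. We first show that
\begin{equation}\label{loc}
\big[\Gamma(\one_{B_R}\tau')-\one_{B_R}P\tau'\big]_R\to0
\qquad\text{as }R\to\infty .
\end{equation}
Let $G_\ell,M_\ell$ be the operators in \eqref{G} at an arbitrary scale
$\ell$. Then $P=G_\ell+PM_\ell$ on stationary fields. The same use of
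\eqref{pot} gives $\Gamma=G_\ell+\Gamma M_\ell$ on compactly supported $L^2$
fields. The operators $G_\ell$ and $M_\ell$ are bounded on $L^2(\R^3)$ and
have range at most $\ell$. So their commutators with $\one_{B_R}$, applied to
$\tau'$, involve only the values of $\tau'$ within distance $\ell$ of
$\partial B_R$. These terms therefore tend to zero in $[\,\cdot\,]_R$. Up to
such terms, the field in \eqref{loc} equals
\[
\Gamma(\one_{B_R}M_\ell\tau')-\one_{B_R}PM_\ell\tau' ,
\]
whose norm $[\,\cdot\,]_R$ is at most $2\|M_\ell\tau'\|$. This tends to zero
as $\ell\to\infty$, by the mean ergodic theorem. So \eqref{loc} holds.

Now let $U$ be the union of the particles contained in $B_R$. Put
$\tau^R=\one_U\tau$ and $r^R=\one_U(\Gamma\tau^R-S)$. The sets $U$ and
$\cB\cap B_R$ differ only within distance $2$ of $\partial B_R$, so
$[\tau^R-\one_{B_R}\tau]_R\to0$. By \eqref{esh},
\[
\Gamma(\one_{B_R}\tau)=\Gamma(\one_{B_R}\tau')+\tfrac25\bar\tau
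\quad\text{in }B_R .
\]
The last term cancels the mean field in \eqref{res}. With \eqref{loc}, we get
$[r^R-\one_{B_R}\varrho]_R\to0$. Apply Lemma~\ref{energy} to $\tau^R$ in the
finite setting, and take expectations. As $R\to\infty$,
\[
\frac1{|B_R|}\,\E\int_{\R^3}|D\Phi^R|^2
=\ip\tau S-\ip\tau\varrho+O(\|\varrho\|^2)+o(1).
\]
Now \eqref{taubar} and \eqref{key} give (c).
\end{proof}

Mat\'ern hard-core processes satisfy our hypotheses, and those of \cite{GV},
uniformly as $\phi\to0$. So (b) and (c) prove that the limiting cloud energy
is not $\mu_hS:S-|S|^2$. We close with three checks of this conclusion, none
of which was used above.

\begin{enumerate}
\item Place a ball of homogeneous fluid of scalar viscosity $\mu$ in a fluid
of viscosity $1$. By \eqref{esh}, its polarization $c$ solves
$c=(\mu-1)(S-\frac25c)$. Its excess energy per unit volume is therefore
\[
c:S=\frac{\mu-1}{1+\frac25(\mu-1)}=(\mu-1)-\tfrac25(\mu-1)^2+\cdots,
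\]
and not $\mu-1$. For $\mu-1\approx\frac52\phi$, the difference is
$\frac52\phi^2$ at leading order.

\item By \eqref{esh}, $-\lambda^2\int_{|z|<R_0}J_0=\frac52\phi^2$. Since $g=0$
on $B_{R_0}$, the full second-order term in (b) is
\[
\lambda^2\int_{\R^3}\big((J-J_0)\,g+J_0\,(g-1)\big).
\]
This is the form of the renormalized Batchelor--Green formula in
\cite[Theorem 4]{DG3}, where the integral includes the excluded region.

\item For an isotropic suspension, the Hashin--Shtrikman bound \cite{HS} reads
$\mu_h\ge1+\frac{5\phi}{2(1-\phi)}$. So the $\phi^2$ coefficient is at least
$\frac52$. For radial $g$, however, the term $J_0(g-1)$ integrates to zero
over $|z|\ge R_0$, and $|\mu_2|$ is at most of order $\|g\|_\infty R_0^{-3}$
for large $R_0$. Hence $\mu_2$ alone cannot be the coefficient. The limiting
value $\frac52$ is also the one found in \cite{GVH} for well-separated
isotropic suspensions.
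\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BG} G.~K. Batchelor and J.~T. Green, The determination of the bulk
stress in a suspension of spherical particles to order $c^2$,
\emph{J. Fluid Mech.} 56 (1972), 401--427.

\bibitem{DG1} M. Duerinckx and A. Gloria, Corrector equations in fluid
mechanics: effective viscosity of colloidal suspensions,
\emph{Arch. Ration. Mech. Anal.} 239 (2021); arXiv:1909.09625.

\bibitem{DG2} M. Duerinckx and A. Gloria, \emph{On Einstein's Effective
Viscosity Formula}, Mem. Eur. Math. Soc. 7, 2023; arXiv:2008.03837.

\bibitem{DG3} M. Duerinckx and A. Gloria, Effective viscosity of semi-dilute
suspensions, \emph{S\'eminaire Laurent Schwartz, EDP et applications}
(2021--2022), Expos\'e III; arXiv:2301.00165.

\bibitem{Es} J.~D. Eshelby, The determination of the elastic field of an
ellipsoidal inclusion, and related problems,
\emph{Proc. Roy. Soc. London A} 241 (1957), 376--396.

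\bibitem{Ga} G.~P. Galdi, \emph{An Introduction to the Mathematical Theory of
the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{GV} D. G\'erard-Varet, Derivation of the Batchelor--Green formula for
random suspensions, \emph{J. Math. Pures Appl.} 152 (2021); arXiv:2008.06324.

\bibitem{GVH} D. G\'erard-Varet and M. Hillairet, Analysis of the viscosity of
dilute suspensions beyond Einstein's formula,
\emph{Arch. Ration. Mech. Anal.} 238 (2020); arXiv:1905.08208.

\bibitem{GVM} D. G\'erard-Varet and A. Mecherbet, On the correction to
Einstein's formula for the effective viscosity,
\emph{Ann. Inst. H. Poincar\'e C} 39 (2022), 87--119.

\bibitem{HS} Z. Hashin and S. Shtrikman, A variational approach to the theory
of the elastic behaviour of multiphase materials,
\emph{J. Mech. Phys. Solids} 11 (1963), 127--140.

\bibitem{Lo} H.~A. Lorentz, \emph{The Theory of Electrons}, Teubner, 1909.

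\end{thebibliography}
\end{document}
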